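\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\hat{\mathfrak{g}}[\sigma]}
\newcommand{\gt}{\tilde{\mathfrak{g}}[\sigma]}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\he}{\mathfrak{h}^{e}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Rb}{\bar{R}_{\sigma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Annihilating fields of standard modules]{Annihilating fields of
standard modules: \\ a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

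\begin{abstract}
By a theorem of Borcea, the standard modules of level $k$ for an affine Lie
algebra $\gt$ are obtained from Verma modules by imposing a single irreducible
loop module of relations. We give a short proof which is the same for all types
and all finite-order automorphisms $\sigma$. It consists of two leading-term
computations on the highest weight vector $v_{\Lambda}$, and it shows that the
relations define the same submodule as the vectors $f_{i}^{k+1}v_{\Lambda}$.
\end{abstract}

\maketitle

\section*{Introduction}

In the approach to Rogers-Ramanujan type identities initiated by Lepowsky and
Wilson (\cite{LW}), difference conditions on partitions come from vertex
operator relations on standard modules. The model for such relations is the
identity $x_{\theta}(z)^{k+1}=0$ at level $k$ (cf.\@~\cite{LP}). For untwisted
affine Lie algebras, Meurman and Primc (\cite{MP}) showed that its coefficients
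generate an irreducible loop module of defining relations for standard modules.
Borcea (\cite{Bo}) extended this to the algebra $\gt$ attached to any
finite-order automorphism $\sigma$ of a simple Lie algebra $\g$, and his result
is the starting point of the construction of bases in \cite{S}.

In this paper we give a short proof of Borcea's theorem
(\cite[Theorems 2.13 and 2.14]{Bo}). Let $R$ be the $\g$-module generated by
$x_{\theta}(-1)^{k+1}\vac$ in the vacuum module of level $k$, and let $\Rb$ be
spanned by the coefficients of the $\sigma$-twisted fields attached to $R$. We
prove that $\Rb M(\Lambda)$ is the maximal submodule of the Verma module
$M(\Lambda)$ when $\Lambda$ is dominant integral of level $k$
(Theorem~\ref{t:verma}), and that a highest weight module of level $k$ is
standard exactly when $\Rb$ annihilates it (Theorem~\ref{t:char}). The
irreducibility of $\Rb$ is also included (Theorem~\ref{t:loop}). There are two
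steps. In a standard module, the lowest coefficient of
$x_{\theta}(z)^{k+1}v_{\Lambda}$ would be a lowest weight vector of positive
weight for an integrable action of $\mathfrak{sl}(2,\C)$, so it cannot exist
(Theorem~\ref{t:ann}). In a Verma module, the field attached to a suitable
conjugate of $x_{\theta}(-1)^{k+1}\vac$ produces $f_{i}^{k+1}v_{\Lambda}$ as a
leading term (Proposition~\ref{p:gen}).

The proof in \cite{Bo} starts from the untwisted relation and from the
description of the maximal submodule of the vacuum module. It then treats five
families of diagram automorphisms by means of explicit generators, with a
further lemma on Heisenberg algebras for $A_{2l}$, and passes to a general
$\sigma$ through Li's operators $\Delta(h,z)$. The closely related results on
twisted modules in \cite[\S 5]{Li2} and \cite{Y} also proceed by reduction to
diagram automorphisms. The untwisted relation itself is usually deduced from the
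construction of level one modules; another proof, in \cite[\S 5.2]{Li1}, uses
complete reducibility for $A_{1}^{(1)}$ (see also \cite{DL,FZ}). None of these
ingredients is needed below, and the untwisted case is proved along with the
others. Besides the constructions required to state the theorem, we use only
basic facts on integrable modules from \cite{K}.

Several of our tools are borrowed. Lemma~\ref{l:R} is well known, and
Theorem~\ref{t:loop} is proved essentially as in \cite[\S 5]{MP} and
\cite[Theorem 2.1]{Bo}. The use of the $\mathfrak{sl}(2,\C)$ attached to
$\theta$, and the passage from the vanishing of a field on one vector to its
vanishing on a module, are familiar from \cite{DL,Li1}. Leading terms of
relations are studied systematically in \cite{MP,P}, and Lemma~\ref{l:lead} is an
elementary instance. That the conjugates of $x_{\theta}$ span $\g$ is also a
standard reason for the $C_{2}$-cofiniteness of the simple affine VOA. What we
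have not found in the literature is the lowest coefficient argument of
Theorem~\ref{t:ann}, and Proposition~\ref{p:gen}, whose exponent $k+1$ replaces
the case-dependent exponents $tk+1$, $1\le t\le 4$, of \cite{Bo}.

\section{Preliminaries and notations}

\subsection{Realizations of affine Lie algebras.}

Fix a finite-dimensional simple complex Lie algebra $\g$, an automorphism
$\sigma$ of $\g$ of order $T$, and a positive integer $k$. The invariant form
$\langle\cdot\,,\cdot\rangle$ is scaled so that long roots have square length
$2$. If $\sigma$ acts on a space $W$ and $n\in\frac{1}{T}\Z$, we write $W^{(n)}$
for the eigenspace with eigenvalue $\exp(2\pi\sqrt{-1}\,n)$. Put
\[
\gh=\bigoplus_{n\in\frac{1}{T}\Z}\g^{(n)}\otimes t^{n}\oplus\C c,\qquad
\gt=\gh\rtimes\C d.
\]
Here $c$ is central and, with $a(n)=a\otimes t^{n}$ for $a\in\g^{(n)}$,
\[
[a(m),b(n)]=[a,b](m+n)+m\delta_{m+n,0}\langle a,b\rangle c,\qquad
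[d,a(n)]=n\,a(n).
\]
We use Kac's realization (\cite[Theorems 8.3, 8.5 and 8.6]{K}). There are a
Cartan subalgebra $\ft$ of $\g$ and a set $\Pi$ of simple roots, both stable
under $\sigma$, such that $\gt=\fn_{-}\oplus\he\oplus\fn_{+}$ is an affine
Kac-Moody algebra with Cartan subalgebra $\he=\ft^{(0)}\oplus\C c\oplus\C d$ and
Chevalley generators of the form
\[
e_{i}=E_{i}(s_{i}/T),\qquad f_{i}=F_{i}(-s_{i}/T),\qquad s_{i}\ge 0,\quad
0\le i\le l.
\]
Its imaginary roots vanish on $\ft^{(0)}$. We denote its simple roots by
$\alpha_{i}$ and its set of dominant integral weights by $P_{+}$.

Call $a\in\g$ \emph{homogeneous} if it is a common eigenvector of $\sigma$ and
$\ad\ft^{(0)}$; such vectors span $\g$. Each mode $a(n)$ of a homogeneous vector
is an $\he$-weight vector, so it lies in $\fn_{-}$, $\he$ or $\fn_{+}$. Since
$s_{i}\ge 0$, it lies in $\fn_{-}$ if $n<0$ and in $\fn_{+}$ if $n>0$. Hence
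there is a unique $m(a)$ with $a\in\g^{(m(a))}$ such that
\begin{equation}\label{e:cut}
a(n)\in\fn_{-}\ \text{ for } n<m(a),\qquad
a(n)\in\he\oplus\fn_{+}\ \text{ for } n\ge m(a).
\end{equation}

Let $M(\Lambda)$ be the Verma $\gt$-module with highest weight vector
$v_{\Lambda}$, let $M^{1}(\Lambda)$ be its maximal proper submodule, and put
$L(\Lambda)=M(\Lambda)/M^{1}(\Lambda)$. By a highest weight module we mean a
nonzero quotient of some $M(\Lambda)$ by a $\gh$-submodule; its level is
$\Lambda(c)$. It is \emph{standard} if some power of each $f_{i}$ kills the image
of $v_{\Lambda}$. In that case $\Lambda\in P_{+}$ and all real root vectors act
locally nilpotently; conversely, $L(\Lambda)$ is standard for $\Lambda\in P_{+}$
(\cite[\S\S 3.4--3.8, 5.1, 10.1]{K}). At the very end of the proof of
Theorem~\ref{t:verma} we shall also use that standard $\gt$-modules are
irreducible (\cite[Corollary 10.4]{K}). This is an immediate application of the
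Casimir operator: a singular vector of weight $\lambda<\Lambda$ would give
$(\Lambda+\lambda+2\rho\mid\Lambda-\lambda)=0$, which is impossible for
$\lambda,\Lambda\in P_{+}$.

Let $\theta$ be the highest root of $\g$, choose root vectors $x=x_{\theta}$ and
$y=x_{-\theta}$ with $\langle x,y\rangle=1$, and put $h=[x,y]$, so that
$\theta(h)=2$. As $\sigma$ preserves $\ft$, $\Pi$ and the form, $x$ and $y$ are
homogeneous and $h\in\ft^{(0)}$. Whenever $x\in\g^{(n)}$, the elements $x(n)$,
$h+nc$, $y(-n)$ form an $\mathfrak{sl}(2,\C)$-triple. The roots of $x(n)$ and
$y(-n)$ are opposite, and they are real because they do not vanish on $h$.
Therefore, if $w\neq0$ is a vector in a standard module of level $k$ and
$hw=\lambda w$, then
\begin{equation}\label{e:sl2}
x(n)w=0\ \Longrightarrow\ \lambda+nk\ge0,\qquad
y(-n)w=0\ \Longrightarrow\ \lambda+nk\le0.
\end{equation}

\subsection{VOAs and modules.}

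Let $N=N(k\Lambda_{0})$ be the vacuum module of level $k$ for the untwisted
affinization of $\g$, induced from a vector $\vac$ killed by
$\g\otimes\C[t]$. When $a(n)$ is applied to a vector of $N$, it denotes an element
of this untwisted algebra, and $\g$ acts on $N$ as $\g(0)$. The VOA $N$ is graded
by finite-dimensional subspaces $N_{p}$, $p\ge0$, with
$a(n)N_{p}\subset N_{p-n}$. Since $\g=[\g,\g]$, the space $N_{p}$ is spanned by
the vectors $a_{1}(-1)\cdots a_{p}(-1)\vac$, $a_{j}\in\g$. The group $\Aut(\g)$
acts on $N$ through its action on the $a_{j}$.

Let $M$ be a restricted $\gh$-module of level $k$, for instance a highest weight
module. Put $a(z)=\sum_{n\in m+\Z}a(n)z^{-n-1}$ for $a\in\g^{(m)}$, and extend
this linearly to $\g$. By \cite{Li2}, $M$ has a unique structure
\[
Y(b,z)=\sum_{n\in\frac{1}{T}\Z}b_{n}z^{-n-1},\qquad b\in N,\quad b_{n}\in\End M,
\]
of weak $\sigma$-twisted $N$-module with $Y(a(-1)\vac,z)=a(z)$. Thus
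$Y(\vac,z)=\mathrm{id}_{M}$, the exponents of $Y(b,z)w$ are bounded below for each
$w\in M$, and $b_{n}=0$ if $b\in N^{(m)}$ and $n\notin m+\Z$. Moreover, for any
$m\in\frac{1}{T}\Z$ and $a\in\g^{(m)}$ one has the twisted Jacobi identity
\begin{multline*}
z_{0}^{-1}\delta\Big(\frac{z_{1}-z}{z_{0}}\Big)a(z_{1})Y(b,z)
-z_{0}^{-1}\delta\Big(\frac{z-z_{1}}{-z_{0}}\Big)Y(b,z)a(z_{1})\\
=z_{1}^{-1}\delta\Big(\frac{z+z_{0}}{z_{1}}\Big)
\Big(\frac{z+z_{0}}{z_{1}}\Big)^{m}\sum_{j\in\Z}Y(a(j)b,z)z_{0}^{-j-1}.
\end{multline*}
Its coefficients of $z_{1}^{-m-1}z_{0}^{-1}$ and of $z_{1}^{-m-1}z_{0}^{0}$ give
\begin{align}
[a(m),Y(b,z)]&=\sum_{j\ge0}\binom{m}{j}z^{m-j}\,Y(a(j)b,z),\label{e:comm}\\
Y(a(-1)b,z)&=a(z)_{<m}Y(b,z)+Y(b,z)a(z)_{\ge m}\label{e:no}\\
&\qquad-\sum_{j\ge1}\binom{m}{j}z^{-j}\,Y(a(j-1)b,z),\nonumber
\end{align}
where $a(z)_{<m}$ and $a(z)_{\ge m}$ collect the terms $a(n)z^{-n-1}$ with $n<m$
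and $n\ge m$ respectively. By \eqref{e:no} and induction on $p$, the operators
$b_{n}$, $b\in N_{p}$, commute with $\gh$-homomorphisms, and they satisfy
$[d,b_{n}]=(n+1-p)b_{n}$ if $M$ is a $\gt$-module.

\section{Main results}

Set
\[
r=x(-1)^{k+1}\vac,\qquad R=U(\g)r\subset N_{k+1},
\]
and, for a restricted $\gh$-module $M$ of level $k$,
\[
\Rb=\C\text{-span}\,\{u_{n}\mid u\in R,\ n\in\tfrac{1}{T}\Z\}\subset\End M.
\]

\begin{lemma}\label{l:R}
$R$ is a nontrivial irreducible $\g$-module, it is stable under $\Aut(\g)$, and
$\g(n)R=0$ for $n\ge1$.
\end{lemma}

\begin{proof}
The vector $r$ is a highest weight vector of weight $(k+1)\theta$ in the
finite-dimensional $\g$-module $N_{k+1}$, which gives the first assertion. Inner
automorphisms preserve every $\g$-submodule of $N_{k+1}$. Modulo these, any
automorphism preserves $(\ft,\Pi)$ and hence the line $\C r$. This gives the
second assertion. Finally,
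\[
y(1)r=\sum_{j=0}^{k}(k-2j)\,x(-1)^{k}\vac=0.
\]
The positive root vectors of $\g$ kill $r$ and generate $\g$ from $y$ under the
adjoint action, so $\g(1)r=0$. It remains to note that $\g(1)$ generates
$\g\otimes t\C[t]$, which is normalized by $\g(0)$.
\end{proof}

In particular $R$ does not depend on $(\ft,\Pi)$, and it coincides with the space
$\psi(R)$ appearing in \cite[Theorems 2.13 and 2.14]{Bo}. For $u\in R$ and
$a\in\g^{(m)}$ we now get from \S 1.2
\begin{equation}\label{e:loop}
[a(m),Y(u,z)]=z^{m}\,Y(a(0)u,z),\qquad [d,u_{n}]=(n-k)u_{n},
\end{equation}
the second formula holding when $d$ acts on $M$. Consequently $\Rb M$ and
$\{w\in M\mid\Rb w=0\}$ are submodules of $M$.

\begin{theorem}\label{t:loop}
Let $M$ be a restricted $\gt$-module of level $k$. If $\Rb\neq0$, then $\Rb$ is an
irreducible loop $\gt$-module under the adjoint action.
\end{theorem}

\begin{proof}
By \eqref{e:loop}, the map $u\otimes t^{n}\mapsto u_{n}$ exhibits $\Rb$ as a
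quotient of the loop module $\bigoplus_{n}R^{(n)}\otimes t^{n}$, with $d$ acting
on the $n$-th summand as $n-k$. A nonzero submodule of the latter contains some
$u\otimes t^{n}\neq0$, and hence all the vectors
\[
a_{1}(0)\cdots a_{p}(0)u\otimes t^{n+m_{1}+\cdots+m_{p}},\qquad
p\ge1,\quad a_{j}\in\g^{(m_{j})}.
\]
These span the loop module, since $R=U(\g)\g u$ by Lemma~\ref{l:R} and $m_{1}$ may
be changed by any integer.
\end{proof}

We come to the first of the two main steps.

\begin{theorem}\label{t:ann}
$\Rb$ annihilates every standard module $M$ of level $k$.
\end{theorem}

\begin{proof}
Let $v$ be a highest weight vector of $M$, with $hv=\lambda v$, and put $m=m(x)$.
By \eqref{e:cut}, the root vector $x(m)$ is positive, while $x(m-1)$ and $x(m-2)$
are negative. So $x(m)$, $y(1-m)$ and $y(2-m)$ all kill $v$. In particular
$\lambda+mk\ge0$ by \eqref{e:sl2}, and \eqref{e:loop} gives
\begin{equation}\label{e:shift}
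y(2-m)\,Y(r,z)v=z^{2-m}\,Y(y(0)r,z)v=z\,y(1-m)\,Y(r,z)v.
\end{equation}
Suppose that $Y(r,z)v\neq0$, and let $w\neq0$ be the coefficient of the lowest
power of $z$ in this series. That power does not occur on the right of
\eqref{e:shift}, so $y(2-m)w=0$. Also $hw=(\lambda+2k+2)w$ by \eqref{e:loop}. Now
\eqref{e:sl2} yields
\[
0\ge(\lambda+2k+2)+(m-2)k=\lambda+mk+2,
\]
a contradiction. Hence $Y(r,z)v=0$.

The space $\{u\in R\mid Y(u,z)v=0\}$ is $\g$-stable: given $a\in\g^{(n)}$, we may
take $n>0$, so that $a(n)v=0$, and apply \eqref{e:loop}. It contains $r$ and is
therefore all of $R$. Thus $v$ lies in the submodule of vectors killed by $\Rb$,
and this submodule must be $M$.
\end{proof}

\begin{remark}
The modes of $x$ commute, so \eqref{e:no} shows that $Y(r,z)=x(z)^{k+1}$. For
$\sigma=\mathrm{id}$ we have thus also proved the classical relation
$x_{\theta}(z)^{k+1}=0$.
\end{remark}

For the second step, let $M=M(\Lambda)$ with $\Lambda(c)=k$, where $\Lambda$ need
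not be dominant. Let $M_{p}$ be the span of the vectors obtained by applying at
most $p$ elements of $\fn_{-}$ to $v_{\Lambda}$, and put $M_{-1}=0$. For $a\in\g$,
let $a^{-}(z)$ be obtained from $a(z)$ by projecting each coefficient to
$\fn_{-}$ along $\he\oplus\fn_{+}$. Its exponents are at least $-1$, so such
series may be multiplied.

\begin{lemma}\label{l:lead}
For $a_{1},\ldots,a_{p}\in\g$ one has, coefficient by coefficient,
\[
Y(a_{1}(-1)\cdots a_{p}(-1)\vac,z)v_{\Lambda}\equiv
a_{1}^{-}(z)\cdots a_{p}^{-}(z)v_{\Lambda}\pmod{M_{p-1}}.
\]
\end{lemma}

\begin{proof}
We argue by induction on $p$, the case $p=0$ being clear. The induction
hypothesis implies that $Y(b,z)v_{\Lambda}$ has coefficients in $M_{p-1}$ for
every $b\in N_{q}$, $q<p$. We may assume that $a=a_{1}$ is homogeneous. Apply
\eqref{e:no} to $v_{\Lambda}$, with $m=m(a)$ and
$b=a_{2}(-1)\cdots a_{p}(-1)\vac$. By \eqref{e:cut} we have $a(z)_{<m}=a^{-}(z)$
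and $a(z)_{\ge m}v_{\Lambda}\in\C z^{-1}v_{\Lambda}$, and clearly
$a(j-1)b\in N_{p-j}$. So the only term that survives modulo $M_{p-1}$ is
$a^{-}(z)Y(b,z)v_{\Lambda}$. The induction hypothesis for $b$ and the inclusion
$\fn_{-}M_{p-2}\subset M_{p-1}$ finish the proof.
\end{proof}

\begin{proposition}\label{p:gen}
In $M(\Lambda)$ one has $f_{i}^{k+1}v_{\Lambda}\in\Rb v_{\Lambda}$ for
$0\le i\le l$. In particular, $\Rb\neq0$ on $M(\Lambda)$.
\end{proposition}

\begin{proof}
The component of $a^{-}(z)$ in the root space $\C f_{i}$ is
$\varphi(a)f_{i}z^{s_{i}/T-1}$, where $\varphi$ is a linear form on $\g$ with
$\varphi(F_{i})=1$. The conjugates of $x$ under $\Aut(\g)$ span a nonzero ideal,
hence all of $\g$. Choose such a conjugate $a$ with $\varphi(a)\neq0$. Then
$u=a(-1)^{k+1}\vac$ is conjugate to $r$, so $u\in R$ by Lemma~\ref{l:R}.

Let $\pi$ be the projection of $M(\Lambda)$ onto its weight space of weight
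$\Lambda-(k+1)\alpha_{i}$. As $\alpha_{i}$ is simple, a product of negative root
vectors has weight $-(k+1)\alpha_{i}$ only if it has exactly $k+1$ factors, all in
$\C f_{i}$. Hence $\pi M_{k}=0$, and Lemma~\ref{l:lead} gives
\[
\pi\,Y(u,z)v_{\Lambda}=\pi\,a^{-}(z)^{k+1}v_{\Lambda}
=\big(\varphi(a)z^{s_{i}/T-1}\big)^{k+1}f_{i}^{k+1}v_{\Lambda}.
\]
By \eqref{e:loop} the space $\Rb v_{\Lambda}$ is stable under $\he$, and so under
$\pi$. It therefore contains $f_{i}^{k+1}v_{\Lambda}$.
\end{proof}

The two steps combine to describe the maximal submodule.

\begin{theorem}\label{t:verma}
For every $\Lambda$ with $\Lambda(c)=k$,
\begin{equation}\label{e:main}
\Rb M(\Lambda)=\sum_{i=0}^{l}U(\gt)f_{i}^{k+1}v_{\Lambda}.
\end{equation}
This submodule equals $M^{1}(\Lambda)$ if $\Lambda\in P_{+}$, and $M(\Lambda)$
otherwise.
\end{theorem}

\begin{proof}
Let $J$ be the right-hand side of \eqref{e:main}. Proposition~\ref{p:gen} gives
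$J\subset\Rb M(\Lambda)$. The quotient $M(\Lambda)/J$ is zero or standard, so
Theorem~\ref{t:ann} gives the opposite inclusion. If $\Lambda\notin P_{+}$, this
quotient cannot be standard, so it is zero. If $\Lambda\in P_{+}$, then
$J\subset M^{1}(\Lambda)$ by Theorem~\ref{t:ann} applied to $L(\Lambda)$. Thus
$M(\Lambda)/J$ is standard, hence irreducible, and $J=M^{1}(\Lambda)$.
\end{proof}

We end with the characterization of standard modules.

\begin{theorem}\label{t:char}
A highest weight $\gh$-module $M$ of level $k$ is standard if and only if
$\Rb M=0$.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{t:ann}. If $\Rb M=0$, then the quotient map
$M(\Lambda)\to M$ kills $\Rb v_{\Lambda}$. By Proposition~\ref{p:gen} it kills
every $f_{i}^{k+1}v_{\Lambda}$, so $M$ is standard.
\end{proof}

\end{document}
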